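\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
\textbf{CHARACTER SUMS OVER BOXES IN FINITE FIELDS\\
WITHOUT MULTIPLICATIVE ENERGY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Gabdullin's estimate for character sums over boxes
of volume $p^{n(1/4+\e)}$ in $\F_{p^n}$, $n=2,3$. A pigeonhole argument
replaces the geometry of numbers, and the proof works for every $n$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, $q=p^n$, and $\chi$ is a nontrivial
multiplicative character of $\F_q$, with $\chi(0)=0$. Given a basis
$\omega_1,\ldots,\omega_n$ of $\F_q$ over $\F_p$ and integers $N_i,H_i$ with
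$1\leq H_1\leq\ldots\leq H_n\leq p$, we consider the box
$$
B=\left\{\sum_{i=1}^n x_i\omega_i:\ N_i<x_i\leq N_i+H_i,\ x_i\in\Z\right\}.
$$

How large must $B$ be for $\sum_{x\in B}\chi(x)$ to be smaller than $|B|$ by
a power of $p$? For $n=1$, Burgess \cite{Burg1} showed that
$|B|\geq p^{1/4+\e}$ is enough. Special bases of larger fields were treated
by Burgess \cite{Burg2} and Karatsuba \cite{Kar}. For an arbitrary basis,
Davenport and Lewis \cite{DL} handled cubes with edge at least
$p^{n/(2n+2)+\e}$, and Chang found a condition on the volume alone.

\medskip
\textbf{Theorem A} (\cite{Ch}). \textit{If $|B|>p^{n(2/5+\e)}$, then
$\sum_{x\in B}\chi(x)\ll_{n,\e}|B|p^{-\e^2/4}$, except that the term
$\max_\xi|B\cap\xi\F_{p^{n/2}}|$ must be added when $n$ is even and $\chi$
is trivial on $\F_{p^{n/2}}^*$.}
\medskip

The exponent $1/4$ was reached, under a condition on each edge, by Chang
\cite{Ch2} for $n=2$ and by Konyagin for all $n$.

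\medskip
\textbf{Theorem B} (\cite{Kon}). \textit{If $H_1>p^{1/4+\e}$, then
$\sum_{x\in B}\chi(x)\ll_{n,\e}|B|p^{-\e^2/2}$.}
\medskip

Gabdullin combined the two features in degrees two and three.

\medskip
\textbf{Theorem C} (\cite{Gab}). \textit{If $n\in\{2,3\}$ and
$|B|\geq p^{n(1/4+\e)}$, then
$\sum_{x\in B}\chi(x)\ll_{\e}|B|p^{-\e^2/12}$, except that the term
$|B\cap\omega_n\F_p|$ must be added when $\chi$ is trivial on $\F_p^*$.}
\medskip

Recently Chattopadhyay \cite{Chat} carried Gabdullin's method over to larger
$n$, under the stronger hypothesis
$H_1^{n-2}H_{n-1}H_n\geq p^{n(1/4+\e)}$.

Our purpose is to give a simple proof of Theorem C. The argument makes no
use of the value of $n$, so we state the result in general. Let $W$ be the
union of those subfields of $\F_q$ on whose multiplicative groups $\chi$ is
trivial.

\medskip
\textbf{Theorem.} \textit{Let $n\geq1$, $\e>0$ and $|B|\geq p^{n(1/4+\e)}$.
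Then}
$$
\left|\sum_{x\in B}\chi(x)\right|\leq|B\cap\omega_nW|
+O_{n,\e}\left(|B|p^{-\e^2/4}\right).
$$

If $n$ is prime, then $W=\F_p$ when $\chi$ is trivial on $\F_p^*$, and
$W=\varnothing$ otherwise. So for $n=2,3$ this is Theorem C, with $\e^2/4$
in place of $\e^2/12$. As is pointed out in \cite{Ch} and \cite{Gab}, a
subfield term is unavoidable, since $B$ may itself be a subfield.

The Burgess method needs to know that the ratios $x/y$, with $x$ and $y$
taken from two boxes, do not concentrate on few values. The known proofs of
Theorems A--C obtain this from a bound for the multiplicative energy, that
is, for the second moment of the number of representations $u=x/y$. Sharp
energy bounds are laborious. In \cite{Kon}, \cite{Gab}, \cite{Chat}, and in
the related work of Kerr \cite{Kerr} and of Alsetri and Shao \cite{AS}, they
rest on Minkowski's second theorem, transference to the polar lattice, and a
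case analysis of successive minima.

We neither prove nor use an energy bound. A small proportion of the pairs
$(x,y)$ can be thrown away, however much they contribute to the energy, and
so the following statement is enough.

\medskip
\textbf{The Key Lemma.} \textit{Let $d\geq1$, let
$\theta_1,\ldots,\theta_d\in\F_q$ be linearly independent over $\F_p$, and
let $a\in\F_q$. Let $L,M_1,\ldots,M_{2d}$ be positive integers with
$L\leq M_j\leq p$ for all $j$, and put
$$
X=\left\{a+\sum_{i=1}^dx_i\theta_i:\ 1\leq x_i\leq M_i\right\},\quad
Y=\left\{\sum_{i=1}^dy_i\theta_i:\ 1\leq y_i\leq M_{d+i}\right\},
$$
$$
\tau(u)=\#\{(x,y)\in X\times Y:\ x=uy\},\qquad K=2dL^{2d-1}.
$$
If $(2d)!\,|X||Y|<p^d$, then}
$$
\sum_{u\in\F_q}\max\{\tau(u)-K,0\}\ll_d\frac{|X||Y|}{L}.
$$

Section 2 contains the proof of the Key Lemma, and Section 3 deduces the
Theorem. The lattices $\Gamma_u$ of Section 2, and the fact that a short
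nonzero vector determines $u$, are taken from \cite{Kon}. Forcing linear
dependence by bounding a determinant is a standard device, used also in
\cite{Gab} and \cite{AS}. What we add is the truncation of $\tau$ and the
count of cells which justifies it.

\section{Proof of the Key Lemma}

Put $m=2d$ and $D=\prod_{j=1}^m(0,M_j]\subset\R^m$. For $u\in\F_q$ let
$\Gamma_u$ be the kernel of the homomorphism
$$
\varphi_u:\Z^m\to\F_q,\qquad
\varphi_u(v)=\sum_{i=1}^dv_i\theta_i-u\sum_{i=1}^dv_{d+i}\theta_i,
$$
and let $P_u=\{v\in D\cap\Z^m:\varphi_u(v)=-a\}$. Then $\tau(u)=|P_u|$, and
differences of points of $P_u$ lie in $\Gamma_u$. Cut $D$ into $L^m$
translates of $L^{-1}D$, which we call cells.

\smallskip
\textit{First, $P_u$ lies in an affine hyperplane of $\R^m$.} Otherwise
there are $m$ linearly independent differences of points of $P_u$. The index
in $\Z^m$ of the lattice they generate is the absolute value of their
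determinant, which is at most $m!\,M_1\cdots M_m=m!\,|X||Y|<p^d$. But this
lattice is contained in $\Gamma_u$, and $\Gamma_u$ has index at least $p^d$,
because the image of $\varphi_u$ contains the span of
$\theta_1,\ldots,\theta_d$.

\smallskip
\textit{Second, a hyperplane meets at most $K=mL^{m-1}$ cells.} Rescale the
coordinates so that the cells become unit cubes. Solving for a variable
whose coefficient is largest in absolute value, and renumbering, we can
write the hyperplane as $s_m=c+\sum_{j<m}c_js_j$ with all $|c_j|\leq1$. As
$(s_1,\ldots,s_{m-1})$ runs over one of the $L^{m-1}$ unit cubes, $s_m$
stays in an interval of length $m-1$. So at most $m$ of the cells above this
cube are met.

\smallskip
\textit{Third, we count the points in a cell.} Let $\Delta$ be the set of
nonzero $w\in\Z^m$ with $|w_j|<M_j/L$ for all $j$. Two distinct points of
$P_u$ in one cell differ by an element of $\Delta\cap\Gamma_u$. Hence a cell
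contains at most $1+|\Delta\cap\Gamma_u|$ points of $P_u$, and
\begin{equation}\label{cells}
\tau(u)\leq K+K|\Delta\cap\Gamma_u|.
\end{equation}
The sets $\Delta\cap\Gamma_u$ are pairwise disjoint. Indeed, if
$\varphi_u(w)=\varphi_{u'}(w)=0$ with $u\neq u'$, then
$\sum w_{d+i}\theta_i=\sum w_i\theta_i=0$. Thus $p$ divides every $w_j$,
which is impossible for $w\in\Delta$. Now (\ref{cells}) and the inequalities
$M_j\geq L$ give
$$
\sum_{u\in\F_q}\max\{\tau(u)-K,0\}\leq K|\Delta|
\leq mL^{m-1}\prod_{j=1}^m\frac{3M_j}{L}=m3^m\frac{|X||Y|}{L}.
$$
The Key Lemma is proved.

\section{Proof of the Theorem}

Put $\eta=\e^2/4$. Implied constants may depend on $n$ and $\e$, and we may
suppose that $p$ is large in terms of these. As in \cite{Ch} and \cite{Gab},
the argument depends on the size of the longest edge. The shift and the
moment estimate in the first case are those of Burgess and Karatsuba, and
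short edges are removed by slicing, as in \cite{AS}. The second case follows
\cite{Ch} and \cite{Gab}.

\subsection{The case $H_n<p^{1/2+2\eta}$}

Since $H_n\geq|B|^{1/n}\geq p^{1/4+\e}$, we have $\e\leq3/4$ and
$\e-\e^2/2<1/4$. It follows that $\e<1/3$, and so $\eta<\e/12$. Set
$$
r=\lceil n/\e\rceil,\qquad\delta=\frac{n}{2r},\qquad
T=\lceil p^\delta\rceil,\qquad L=\lceil p^\eta\rceil.
$$
Then $n/\e\leq r\leq4n/(3\e)$, whence
\begin{equation}\label{par}
3\e/8\leq\delta\leq\e/2,\qquad TL^2\leq8p^{2\e/3}<H_n.
\end{equation}

Call the $i$-th edge long if $H_i\geq TL^2$. Let $M_1,\ldots,M_d$ be the
lengths of the long edges and $\theta_1,\ldots,\theta_d$ the corresponding
basis vectors; by (\ref{par}), $d\geq1$. Fixing the other $n-d$ coordinates
partitions $B$ into sets $X$ of the form considered in the Key Lemma, with
$|X|\geq|B|(TL^2)^{d-n}$. It is enough to show that each of them satisfies
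\begin{equation}\label{goal}
\sum_{x\in X}\chi(x)\ll|X|p^{-\eta}.
\end{equation}

Take $M_{d+i}=\lfloor M_i/(TL)\rfloor$ for $1\leq i\leq d$, and define $Y$,
$\tau$ and $K$ as in the Key Lemma. We have $L\leq M_{d+i}<p$, and in
particular $0\notin Y$. The Key Lemma applies, because
$$
|X||Y|\leq\left(\frac{H_n^2}{TL}\right)^d\leq p^{d(1+3\eta-\delta)}
\leq p^{d(1-\e/8)}<\frac{p^d}{(2d)!}.
$$
In the other direction, $|Y|\gg|X|(TL)^{-d}$ and $K\ll L^{2d}$, so by
(\ref{par})
\begin{equation}\label{size}
\frac{|X||Y|}{K}\gg\frac{|X|^2}{(TL^2)^{2d}}
\geq\frac{|B|^2}{(TL^2)^{2n}}\gg q^{1/2+2\e/3}.
\end{equation}

For $y\in Y$ and $1\leq t\leq T$, translation by $ty$ moves the $i$-th
coordinate by at most $M_i/L$. Hence
$$
\sum_{x\in X}\chi(x)=\sum_{x\in X}\chi(x+ty)+O(|X|/L).
$$
Averaging over $y$ and $t$ and using $\chi(x+ty)=\chi(y)\chi(x/y+t)$, we get
$$
\left|\sum_{x\in X}\chi(x)\right|\leq\frac1{|Y|}\sum_{u\in\F_q}\tau(u)S(u)
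+O(|X|/L),\qquad S(u)=\left|\frac1T\sum_{t=1}^T\chi(u+t)\right|.
$$
Since $S(u)\leq1$, the Key Lemma lets us replace $\tau$ by
$\tau_0=\min\{\tau,K\}$ at the cost of another $O(|X|/L)$. As
$\sum_u\tau_0(u)\leq|X||Y|$ and $\tau_0\leq K$, H\"older's inequality gives
$$
\sum_u\tau_0(u)S(u)\leq(|X||Y|)^{1-1/(2r)}
\Bigl(K\sum_uS(u)^{2r}\Bigr)^{1/(2r)}.
$$
Therefore
\begin{equation}\label{holder}
\frac1{|X|}\left|\sum_{x\in X}\chi(x)\right|\ll
\left(\frac{K}{|X||Y|}\sum_uS(u)^{2r}\right)^{1/(2r)}+\frac1L.
\end{equation}
The remaining sum is handled by Weil's bound.

\medskip
\textbf{Theorem D} (\cite{LN}, Theorem 5.41). \textit{Suppose that $\chi$
has order $\ell>1$ and that a monic polynomial $f\in\F_q[u]$ is not an
$\ell$-th power. If $f$ has $s$ distinct roots in its splitting field, then
$\bigl|\sum_{u\in\F_q}\chi(f(u))\bigr|\leq(s-1)\sqrt q$.}
\medskip

With $\ell$ the order of $\chi$, we have
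$$
\sum_uS(u)^{2r}=T^{-2r}\sum_{1\leq t_1,\ldots,t_{2r}\leq T}\ \sum_u
\chi\left(\prod_{j=1}^r(u+t_j)(u+t_{r+j})^{\ell-1}\right).
$$
Note that $T<p$. If some value occurs exactly once among the $t_j$, the
polynomial has a root of multiplicity $1$ or $\ell-1$, and Theorem D bounds
the inner sum by $2r\sqrt q$. Every other tuple takes at most $r$ values, so
there are at most $r^{2r}T^r$ such tuples, and for them we use the trivial
bound $q$. Since $T^r\geq\sqrt q$,
$$
\sum_uS(u)^{2r}\leq2r\sqrt q+r^{2r}qT^{-r}\ll\sqrt q.
$$
By (\ref{size}) and (\ref{par}), the right side of (\ref{holder}) is thus
$$
\ll q^{-\e/(3r)}+p^{-\eta}=p^{-2\delta\e/3}+p^{-\eta}\leq2p^{-\eta}.
$$
This proves (\ref{goal}).

\subsection{The case $H_n\geq p^{1/2+2\eta}$}

Here there is cancellation along the longest edge alone. We use the
following estimate of Perel'muter and Shparlinski (see also Katz \cite{K}
for $b=0$, and \cite{FW} for generalizations). For $k=1$ it is the classical
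bound for Gauss sums.

\medskip
\textbf{Theorem E} (\cite{PS}). \textit{If $\F_p(g)=\F_{p^k}$ and $\psi$ is
a nontrivial multiplicative character of this field, then for every integer
$b$}
$$
\left|\sum_{t=1}^p\psi(g+t)e^{2\pi ibt/p}\right|\leq k\sqrt p.
$$

The box $B$ is a disjoint union of $|B|/H_n$ segments
$\{\omega_n(g+t):1\leq t\leq H_n\}$, where $g\in\F_q$. If $\chi$ is trivial
on $\F_p(g)^*$, the segment lies in $\omega_nW$. Together these segments
contribute at most $|B\cap\omega_nW|$.

For any other segment, Theorem E applies to the restriction of $\chi$ to
$\F_p(g)$. The indicator function of an interval modulo $p$ has a Fourier
expansion $\sum_bc_be^{2\pi ibt/p}$ with $\sum_b|c_b|\ll\log p$, so
$$
\sum_{t=1}^{H_n}\chi(\omega_n(g+t))\ll\sqrt p\log p\ll H_np^{-\eta}.
$$
These segments therefore contribute $O(|B|p^{-\eta})$, and the Theorem is
proved.

\end{document}
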